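\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HS}{\textsc{Hidden Shift}}
\newcommand{\SF}{\textsc{Shift Finding}}
\newcommand{\defproblem}[4]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Query:} #3\\ \textbf{Output:} #4
\end{minipage}}\par\vspace{2mm}}

\title{Finding the Hidden Shift of a Known String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
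\maketitle

\begin{abstract}
In the hidden shift problem, we know a binary string $F$ indexed by an abelian group of order $n$, and we may query the letters of a shifted copy of $F$. The goal is to recover the shift. Depending on $F$, this takes between about $\log n$ and about $n$ queries. We show that the cost is governed by subgroups alone. Let $\sigma$ be the least number such that, for some nontrivial subgroup, $F$ is constant on each coset apart from at most a $\sigma$ fraction of that coset. Up to $\log^{\cO(1)} n$ factors, the deterministic and randomized query complexities are $1/\sigma$ and the quantum query complexity is $1/\sqrt{\sigma}$.

If $F$ is at relative distance $\tau$ from the periodic strings, we show that $\cO(\tau^{-1}\log n\,(\log\log n)^2)$ deterministic queries suffice. This settles the \emph{Shift Finding} problem of Braverman, Krauthgamer, Krishnan and Sapir [ICALP 2023], who asked whether polylogarithmically many queries locate a string that starts with a long run of zeros and ends with a long run of ones. The previous upper bounds were polynomial. Ours is optimal up to a factor of $\cO((\log\log n)^2)$.

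The classical upper bounds are attained by the plain greedy algorithm. Its analysis uses sums of random candidate shifts, the entropy of such sums, and an inequality that bounds the worst-case progress of the algorithm in terms of itself.
\end{abstract}

\section{Introduction}

\subsection{Hidden Shift Problem}
In the hidden shift problem, we are given a string $F$ whose positions are the elements of an abelian group $G$ of order $n$. An oracle holds an unknown $s\in G$ and answers a query $x$ with the letter $F(x+s)$. We are to find $s$ with as few queries as possible. For $G=\Z_n$ this is the task of synchronizing with a known cyclic string. For $G=\Z_2^k$ it is the \emph{Boolean hidden shift problem} of quantum computing~\cite{GRR,CKOR}. Childs et al.~\cite{CKOR} asked for a characterization of its classical and quantum query complexity for every $F$.

Some strings are easy for evident reasons. Binary search handles a run of zeros followed by an equally long run of ones, and random queries handle a random string. Little was known between these extremes. Braverman et al.~\cite{BKKS} isolated the difficulty in the \SF{} problem. There the known string is $0^mP1^m$ for an \emph{arbitrary} binary string $P$, and the shift is at most $m$. Writing $N=m+|P|$, they gave a deterministic algorithm with $\cO(\sqrt N)$ queries. They also reported, without details, an improvement to $\cO(N^{1/3}\log N)$ queries based on an observation of Kiss. They left open whether $\log^{\cO(1)}N$ queries suffice. We know of no better bound, even for randomized algorithms.

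In this paper we answer this question in the affirmative, as a consequence of results about all strings. The next example shows what can make a string hard.

\begin{example}\label{ex:intro}
Consider two cyclic strings, of even length and of prime length, respectively:
\[F_1=\texttt{\underline{1}1010101}\cdots\texttt{01},\qquad\qquad F_2=\texttt{01010101}\cdots\texttt{010}.\]
Suppose that $F_1$ is shifted by an even number. Then every answer is known in advance unless the query hits the underlined letter, so $\Omega(n)$ queries are needed. The reason is that $F_1$ is almost constant on both cosets of the subgroup of even residues. The string $F_2$ looks similar, but its shift can be found by binary search, since the parity of the positions of ones changes at the defect.
\end{example}

We prove that the obstacle seen in $F_1$ is the only one.

\subsection{Related Problems}
\paragraph{Hidden Shifts of Particular Functions} Van Dam et al.~\cite{DHI} gave an efficient quantum algorithm for the shifted Legendre symbol. For $G=\Z_2^k$, Gavinsky et al.~\cite{GRR} bounded the quantum query complexity in terms of the \emph{minimum influence}, which is the least relative distance between $F$ and a nonzero shift of $F$. Childs et al.~\cite{CKOR} treated bent functions, random functions and functions of small Hamming weight. They also gave an analogue of the string $F_1$. The minimum influence does not help with \SF{}, where a shift by one position may change only $\cO(1)$ letters. Andoni et al.~\cite{AHIK} studied the running time of finding the shift of a random string under noise.

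\paragraph{Exact Learning} Recovering a shift is a case of exact learning with membership queries. The complexity of any such problem is determined, up to a logarithmic factor, by how evenly the best query splits the worst set of candidates~\cite{BCGKT,SG,Kothari}. This parameter, which we call $\gamma$, was applied to hidden shifts in~\cite{CKOR}. It is a minimum over \emph{all} subsets of $G$, and proving that it is at least $1/\log^{\cO(1)}N$ for \SF{} is a restatement of the open question. Our contribution is to evaluate it.

\paragraph{Stable Arithmetic Regularity} Sets that no query splits well are the \emph{$\varepsilon$-good} sets of Malliaris and Shelah~\cite{MS}. Terry and Wolf~\cite{TW} and Conant~\cite{Conant} found good subgroups of bounded index under the assumption that $F$ is stable, that is, it induces no large half graph. We obtain a good subgroup from any good set, with no assumption on $F$.

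\paragraph{Pseudo-Deterministic Counting} A streaming algorithm is pseudo-deterministic if on each input it returns one fixed answer with good probability~\cite{GGMW}. \SF{} was introduced to bound the memory of pseudo-deterministic approximate counters. Grossman et al.~\cite{GGS} proved the tight logarithmic bound for classical counters by analyzing them as Markov chains, which bypasses \SF{}.

\subsection{Our Results}
We assume that the $n$ shifts of $F$ are distinct. Let $\sigma$ be the least number such that, for some nontrivial subgroup $K$, the rarer letter occupies at most a $\sigma$ fraction of every coset of $K$. Let $\tau$ be the relative Hamming distance from $F$ to the nearest string that has a nonzero period. We show the following.
\begin{itemize}
\item Every $F$ has deterministic and randomized query complexity between $\Omega(\sigma^{-1})$ and $\cO(\sigma^{-1}\log^2 n)$, and quantum query complexity between $\Omega(\sigma^{-1/2})$ and $\cO(\sigma^{-1/2}\log^{3/2}n)$ (Theorem~\ref{thm:general}).
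\item The shift can be found with $\cO(\tau^{-1}\log n\,(\log\log n)^2)$ queries deterministically, and with $\cO(\tau^{-1}\log n\log\log n)$ expected queries by a Las Vegas algorithm (Theorem~\ref{thm:far}). For prime $n$, both $\sigma$ and $\tau$ are just the frequency of the rarer letter.
\item \SF{} can be solved with $\cO(\log N\,(\log\log N)^2)$ queries deterministically, and with $\cO(\log N\log\log N)$ expected queries (Theorem~\ref{thm:sf}).
\item The logarithmic lower bound for pseudo-deterministic counting holds for quantum memory, and even for one-way communication (Theorem~\ref{thm:count}).
\end{itemize}
For $G=\Z_n$, the value $\sigma$ is computed by one scan of $F$ for each divisor of $n$. For $G=\Z_2^k$, the first result is tight up to factors polynomial in $k$; it does not capture finer differences between functions.

\subsection{Our Techniques}
\paragraph{Sums of Candidates} Suppose that no query splits the current set $C$ of candidates well. Then no query splits a sum $Z$ of several random candidates well either. Hence $F(x+Z)$ has a typical value for every $x$, and these values form a new string, the \emph{rounding} of $F$.

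\paragraph{Entropy and Periods} The entropy of $Z$ is at most $\log n$. So, for some number of summands in $\cO(\log n)$, one more summand barely increases it. The use of such increments goes back to Kaimanovich and Vershik~\cite{KV}. At this point, shifting $Z$ by a typical difference of two candidates hardly changes its distribution. These differences are therefore exact periods of the rounding, and they generate the desired subgroup.

\paragraph{Bounding the Algorithm by Itself} Shorter sums give better bounds, but they need not yield a period. Instead, we look at a few noisy copies $X+Z$ of a random candidate $X$. Together they reveal at most half of the entropy of $X$. This step is close in spirit to the sampling method of Croot and Sisask~\cite{CS}. On the other hand, the copies let us simulate the greedy algorithm on the rounding, which reveals most of $X$. The number of copies needed is only logarithmic in the inverse of the rate of progress of that algorithm. The worst such rate thus satisfies an inequality that forces it to be large.

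\subsection{Roadmap}
Section~\ref{sec:prel} fixes the notation and describes the greedy algorithm. Section~\ref{sec:general} treats arbitrary strings, and Section~\ref{sec:far} gives the sharper analysis for strings that are far from periodic. We solve \SF{} in Section~\ref{sec:sf} and turn to counting in Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:prel}
Let $G$ be an abelian group of order $n\ge2$. A \emph{string} is a map $F\colon G\to\{0,1\}$. An element $v$ is a \emph{period} of $F$ if $F(x+v)=F(x)$ for all $x$. The periods form a subgroup, and $F$ is \emph{primitive} if this subgroup is trivial. A shift can only be recovered modulo the periods, so by passing to a quotient of $G$ we may restrict the input to primitive strings.

\defproblem{\HS}{A primitive string $F\colon G\to\{0,1\}$}{For a chosen $x\in G$, the letter $F(x+s)$, where $s\in G$ is unknown}{The shift $s$}

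Only queries are counted. Randomized and quantum algorithms must be correct with probability at least $2/3$ for every $s$; Las Vegas algorithms are always correct.

For a random element $X$ of $G$, the \emph{balance} of $X$ is
\[\beta(F,X)=\max_{x\in G}\ \min_{a\in\{0,1\}}\Pr[F(x+X)\ne a].\]
The \emph{rounding} $F^X$ is the string whose letter at $x$ is the most likely value of $F(x+X)$, with ties broken arbitrarily. Thus
\begin{equation}\label{eq:round}
\Pr[F(x+X)\ne F^X(x)]\le\beta(F,X)\qquad\text{for every }x\in G.
\end{equation}
If $X$ is uniform on a set $C$, we write $\beta(F,C)$ and $F^C$. By $\dist(F,R)$ we denote the fraction of positions at which the strings $F$ and $R$ differ. Our three parameters are
\[\gamma(F)=\min_{C\subseteq G,\ |C|\ge2}\beta(F,C),\qquad
\sigma(F)=\min_{\{0\}\ne K\le G}\beta(F,K),\qquad
\tau(F)=\min_{R\text{ not primitive}}\dist(F,R),\]
where $K$ ranges over subgroups. Note that $\tau(F)\le1/2$, and that $\tau(F)>0$ exactly when $F$ is primitive. Distinct shifts of a primitive string differ somewhere, so then $\gamma(F)\ge1/n$.

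The \emph{greedy algorithm} maintains the set $C$ of shifts that agree with all answers so far, starting from $C=G$. While $|C|\ge2$, it queries the first position $x$ that attains $\beta(F,C)$. For $G=\Z_n$, this position can be found by one cyclic convolution.

\begin{observation}\label{obs:greedy}
A greedy query keeps at least a $\beta(F,C)$ fraction and at most a $1-\beta(F,C)$ fraction of $C$, whatever the answer is.
\end{observation}

The next lemma holds for any class of binary strings. We state it for the $n$ shifts of $F$.

\begin{lemma}[\cite{SG} and \cite{Kothari}, respectively]\label{lem:quantum}
The quantum query complexity of \HS{} is $\Omega(\gamma(F)^{-1/2})$ and $\cO(\gamma(F)^{-1/2}\log n)$.
\end{lemma}

Logarithms are binary. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $h$ for the binary entropy function, which satisfies $p\log(1/p)\le h(p)\le2\sqrt p$. We use three standard facts; see~\cite{CT}.
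\begin{itemize}
\item (Pinsker) The total variation distance between $\mu$ and $\nu$ is at most $\sqrt{D(\mu\|\nu)/2}$.
\item (Fano) If a bit $a$ can be guessed from $Y$ with error probability at most $\eta\le1/2$, then $H(a\mid Y)\le h(\eta)$.
\item If $Y_1,\ldots,Y_k$ are independent given $X$, then $I(X;Y_1,\ldots,Y_k)\le\sum_t I(X;Y_t)$.
\end{itemize}

\section{Hidden Shift for Arbitrary Strings}\label{sec:general}
In this section we show that $\gamma(F)$ and $\sigma(F)$ differ by a factor of $\cO(\log n)$. We fix a string $F$ and a set $C\subseteq G$ with $|C|\ge2$. Let $X$ be uniform on $C$. Let $Z_j$ be a sum of $j$ independent copies of $X$, all independent of $X$, with $Z_0=0$.

\subsection{Sums of Candidates}
We start with two properties of the sums $Z_j$. The first is a hybrid argument.

\begin{lemma}\label{lem:sums}
Let $X_1,\ldots,X_j,X'_1,\ldots,X'_j$ be independent, each uniform on some subset of $C$ of size at least $|C|/2$. For every $x\in G$,
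\[\Pr\bigl[F(x+X_1+\dots+X_j)\ne F(x+X'_1+\dots+X'_j)\bigr]\le4j\,\beta(F,C).\]
In particular, $\beta(F,Z_j)\le4j\,\beta(F,C)$.
\end{lemma}
\begin{proof}
We replace $X_i$ by $X'_i$ for $i=1,\ldots,j$ in turn. Consider step $i$ and condition on the other summands. As $G$ is abelian, the step turns $F(y+X_i)$ into $F(y+X'_i)$ for a fixed $y$. By~\eqref{eq:round}, each of these two letters differs from $F^C(y)$ with probability at most $2\beta(F,C)$. A union bound over the steps gives the inequality.

For the last claim, take all the variables uniform on $C$. By averaging, some fixed value $a$ of $F(x+X'_1+\dots+X'_j)$ satisfies $\Pr[F(x+Z_j)\ne a]\le4j\,\beta(F,C)$.
\end{proof}

\begin{lemma}\label{lem:entropy}
For every integer $L\ge1$ there is $j\in\{0,\ldots,L-1\}$ with $I(X;X+Z_j)\le(\log n)/L$.
\end{lemma}
\begin{proof}
We have $I(X;X+Z_j)=H(Z_{j+1})-H(Z_j)$. Over $j=0,\ldots,L-1$, these differences add up to $H(Z_L)\le\log n$.
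\end{proof}

\subsection{From Sets to Subgroups}
\begin{lemma}\label{lem:subgroup}
There is a nontrivial subgroup $K$ such that one coset of $K$ contains at least two thirds of $C$ and $\beta(F,K)\le800\log n\cdot\beta(F,C)$.
\end{lemma}
\begin{proof}
Let $L=\lceil96\log n\rceil\le97\log n$ and $\delta=4L\,\beta(F,C)$. It suffices to achieve $\beta(F,K)\le2\delta$. If $\delta\ge1/4$, then $K=G$ works, so assume that $\delta<1/4$. Take $j$ from Lemma~\ref{lem:entropy}, and put $Z=Z_j$ and $R=F^Z$. By Lemma~\ref{lem:sums},
\begin{equation}\label{eq:R}
\Pr[F(x+Z)\ne R(x)]\le\delta\qquad\text{for every }x\in G.
\end{equation}

\emph{Finding periods.} Let $\nu_s$ be the distribution of $s+Z$ and let $\nu$ be that of $X+Z$. The average of $D(\nu_s\|\nu)$ over $s\in C$ equals $I(X;X+Z)\le1/96$. By Markov's inequality, the set
\[C'=\{s\in C: D(\nu_s\|\nu)\le1/32\}\]
has at least $2|C|/3>1$ elements. Let $s,s'\in C'$. By Pinsker's inequality, $\nu_s$ and $\nu_{s'}$ are within total variation distance $1/8$ of $\nu$, and so within $1/4$ of each other. For every $x$, this and~\eqref{eq:R} give
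\[\Pr[F(x+s'+Z)=R(x+s)]\ \ge\ \Pr[F(x+s+Z)=R(x+s)]-\tfrac14\ \ge\ \tfrac34-\delta\ >\ \tfrac12.\]
Hence $R(x+s')=R(x+s)$, that is, $s-s'$ is a period of $R$. Let $K$ be the subgroup generated by all these differences. It is nontrivial, it consists of periods of $R$, and $C'\subseteq s_0+K$ for any $s_0\in C'$.

\emph{Returning to $F$.} Let $Z'$ be a sum of $j$ independent uniform elements of $C'$. By Lemma~\ref{lem:sums} and~\eqref{eq:R}, we have $\Pr[F(x+Z')\ne R(x)]\le2\delta$ for every $x$. Let $U$ be uniform on $K$ and independent of $Z'$. Since $R(x+U)=R(x)$, we obtain
\[\Pr[F(x+U+Z')\ne R(x)]\le2\delta\qquad\text{for every }x\in G.\]
Now $Z'$ always lies in the coset $js_0+K$, so $x+U+Z'$ is uniform on $x+js_0+K$. Every coset of $K$ has this form for some $x$. Therefore $\beta(F,K)\le2\delta$.
\end{proof}

The logarithmic factor in Lemma~\ref{lem:subgroup} is necessary.

\begin{example}\label{ex:address}
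Let $G=\Z_2^k\times\Z_2^{2^k}$ and $F(a,y)=y_a$, where the coordinates of $y$ are indexed by $\Z_2^k$. Let $C$ consist of the $2^k$ elements $(0,e)$ with $e$ a unit vector. Every query separates exactly one of them from the rest, so $\gamma(F)\le2^{-k}\le2/\log n$.

However, $\sigma(F)\ge1/8$. To see this, let $K$ be a nontrivial subgroup. If all its elements have first component zero, then some coordinate $a$ is nonzero on $K$, and the query $(a,0)$ splits $K$ in half. Otherwise, at least half of the elements $v\in K$ have a nonzero first component. Each of them satisfies $\Pr_x[F(x)\ne F(x+v)]=1/2$ for uniform $x\in G$. So on some coset two random positions hold different letters with probability at least $1/4$, which gives $\beta(F,K)\ge1/8$.
\end{example}

\subsection{Round-Up}
Lemma~\ref{lem:subgroup} yields
\begin{equation}\label{eq:gs}
\gamma(F)\le\sigma(F)\le800\log n\cdot\gamma(F),
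\end{equation}
and the characterization follows.

\begin{theorem}\label{thm:general}
Let $F$ be a primitive string and $\sigma=\sigma(F)$. The greedy algorithm solves \HS{} with $\cO(\sigma^{-1}\log^2n)$ queries, and every randomized algorithm needs $\Omega(\sigma^{-1})$ queries. The quantum query complexity is $\Omega(\sigma^{-1/2})$ and $\cO(\sigma^{-1/2}\log^{3/2}n)$.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:greedy}, the greedy algorithm stops after at most $\lceil\ln n/\gamma(F)\rceil$ queries. Its bound and the two quantum bounds now follow from~\eqref{eq:gs} and Lemma~\ref{lem:quantum}.

For the randomized lower bound, let $K$ attain $\sigma$ and let $s$ be uniform on $K$. Fix the coins of an algorithm that makes $q$ queries, and run it on the answers given by $F^K$. This run does not depend on $s$, so its output equals $s$ with probability at most $1/2$. By~\eqref{eq:round}, the true run differs from it with probability at most $q\sigma$. Hence $1/2+q\sigma\ge2/3$.
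\end{proof}

\begin{remark}
The classical bounds of Theorem~\ref{thm:general} hold over any alphabet, with $a$ ranging over all letters in the definition of $\beta$. They need only the upper bound in Observation~\ref{obs:greedy}, which remains valid. The one other use of two letters was the estimate $\beta(F,G)\le1/2$ in Lemma~\ref{lem:subgroup}, and replacing it by $\beta(F,G)\le1$ doubles the constant.
\end{remark}

\section{Hidden Shift for Strings Far from Periodic}\label{sec:far}
Lemma~\ref{lem:subgroup} loses a factor of $\log n$ regardless of the size of $C$. We now obtain a bound, in terms of $\tau(F)$, that improves as $C$ grows. For $|C|\ge2$, we measure how sparse $C$ is by
\[\rho(C)=\frac{\log n}{\log|C|}\in[1,\log n].\]
The parameter $\tau$ is convenient because rounding nearly preserves it.

\begin{observation}\label{obs:tau}
For every string $F$ and random element $Z$ we have $\tau(F^Z)\ge\tau(F)-\beta(F,Z)$.
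\end{observation}
\begin{proof}
Averaging~\eqref{eq:round} over $x$ shows that $F^Z$ is within distance $\beta(F,Z)$ of some shift of $F$. All shifts of $F$ have the same value of $\tau$, so the triangle inequality applies.
\end{proof}

\subsection{Simulating the Greedy Algorithm}
The next lemma says that if the greedy algorithm progresses at rate $\tau/u$ on strings like $F$, then on $F$ it progresses at a rate that depends only on $\log u$.

\begin{lemma}\label{lem:boost}
Let $F$ be primitive, $\tau=\tau(F)$, $|C|\ge2$, $\rho=\rho(C)$ and $u\ge2$. Suppose that $\beta(R,C')\ge\tau/u$ for every string $R$ with $\tau(R)\ge\tau/2$ and every $C'\subseteq C$ with $|C'|>|C|^{1/4}$. Then
\[\beta(F,C)\ge\frac{\tau}{2304\,\rho\log u}.\]
\end{lemma}
\begin{proof}
Let $k$ be the least odd integer greater than $8+2\log u$, and let $L=\lceil2k\rho\rceil$. Then $k\le12\log u$ and $L\le3k\rho\le36\rho\log u$. So it suffices to derive a contradiction from the assumption $\beta(F,C)\le\tau/(64L)$.

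Let $X$ be uniform on $C$ and write $\lambda=H(X)=\log|C|\ge1$. Take $j<L$ from Lemma~\ref{lem:entropy}, and put $Z=Z_j$ and $R=F^Z$. By Lemma~\ref{lem:sums}, $\beta(F,Z)\le\tau/16$. Hence $\tau(R)\ge\tau/2$ by Observation~\ref{obs:tau}.

\emph{The noisy copies reveal little.} Let $Y=(Y_1,\ldots,Y_k)$, where $Y_t=X+Z^{(t)}$ and $Z^{(1)},\ldots,Z^{(k)}$ are copies of $Z$, independent of each other and of $X$. The $Y_t$ are independent given $X$, so
\begin{equation}\label{eq:little}
I(X;Y)\le k\cdot\frac{\log n}{L}\le\frac\lambda2.
\end{equation}

\emph{A run on the rounding.} Run the greedy algorithm for the string $R$, with initial candidate set $C$ and hidden shift $X$. Stop as soon as at most $|C|^{1/4}$ candidates remain. By the hypothesis, each query keeps at most a $1-\tau/u$ fraction of the candidates. The run therefore makes at most
\[q=\lceil u\lambda/\tau\rceil\le2u\lambda/\tau\]
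queries. Let $a=(a_1,\ldots,a_q)$ be the sequence of answers, padded with zeros. It is a function of $X$ and it determines the final candidate set, so
\begin{equation}\label{eq:leaf}
H(X\mid a)\le\lambda/4.
\end{equation}

\emph{The noisy copies predict the run.} The answers $a_1,\ldots,a_{i-1}$ determine whether the run has stopped, in which case $a_i=0$. Otherwise they determine the next query $x$, and $a_i=R(x+X)$. We then guess $a_i$ as the majority of
\[F(x+Y_t)=F(x+X+Z^{(t)}),\qquad t=1,\ldots,k.\]
Condition on $X$, which fixes $x$. By~\eqref{eq:round}, these $k$ letters differ from $a_i$ independently, each with probability at most $\tau/16$. The guess is thus wrong with probability at most $\eta=2^k(\tau/16)^{k/2}=\tau^{k/2}2^{-k}$. Since $k\ge4$, Fano's inequality gives
\[H(a_i\mid a_1,\ldots,a_{i-1},Y)\le h(\eta)\le2\sqrt\eta\le2\tau\,2^{-k/2}.\]
We sum over $i$ and use $2^{k/2}>16u$:
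\begin{equation}\label{eq:answers}
H(a\mid Y)\le4u\lambda\,2^{-k/2}<\lambda/4.
\end{equation}

Inequalities~\eqref{eq:little}, \eqref{eq:leaf} and~\eqref{eq:answers} lead to the contradiction
\[\lambda=I(X;Y)+H(X\mid Y)\le I(X;Y)+H(a\mid Y)+H(X\mid a)<\lambda.\qedhere\]
\end{proof}

\subsection{Closing the Recursion}
We remove the hypothesis of Lemma~\ref{lem:boost} by applying the lemma to the worst string and the worst set.

\begin{lemma}\label{lem:balance}
For every primitive string $F$ and every $C\subseteq G$ with $|C|\ge2$ and $\rho=\rho(C)$,
\[\beta(F,C)\ge\frac{\tau(F)}{2^{16}\,\rho\log(2\rho)}.\]
\end{lemma}
\begin{proof}
Fix $G$, and let $A$ be the maximum of
\[\frac{\tau(F)}{\beta(F,C)\,\rho(C)\log(2\rho(C))}\]
over all primitive $F$ and all $C$ with $|C|\ge2$. There are finitely many such pairs and the denominators are positive, so $A$ is finite. We must show that $A\le2^{16}$, and we may assume that $A\ge1$. Let $F$ and $C$ attain the maximum, with $\tau=\tau(F)$ and $\rho=\rho(C)$.

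Suppose that $\tau(R)\ge\tau/2$ and $|C'|>|C|^{1/4}$. Then $R$ is primitive, $|C'|\ge2$ and $\rho(C')<4\rho$. By the definition of $A$,
\[\beta(R,C')\ge\frac{\tau/2}{A\cdot4\rho\log(8\rho)}.\]
So Lemma~\ref{lem:boost} applies with $u=8A\rho\log(8\rho)$. As $\log(2\rho)\ge1$, we have
\[\log u\le\log A+2\log(8\rho)\le(\log A+6)\log(2\rho).\]
The conclusion of that lemma now gives $A\le2304(\log A+6)$. The function $A/(\log A+6)$ is increasing for $A\ge1$ and exceeds $2304$ at $A=2^{16}$. Hence $A<2^{16}$.
\end{proof}

\subsection{Round-Up}
It remains to add up the progress of the greedy algorithm.

\begin{theorem}\label{thm:far}
Let $F$ be a primitive string and $\tau=\tau(F)$. The greedy algorithm solves \HS{} with $\cO(\tau^{-1}\log n\,(\log\log n)^2)$ queries. There is a Las Vegas algorithm that makes $\cO(\tau^{-1}\log n\log\log n)$ queries in expectation for every shift.
\end{theorem}
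\begin{proof}
For $0\le i\le\log\log n$, let phase $i$ consist of the queries made while $2^i\le\rho(C)<2^{i+1}$. In this phase $\log|C|$ stays in an interval of length $2^{-i-1}\log n$. By Observation~\ref{obs:greedy} and Lemma~\ref{lem:balance}, each query lowers it by at least
\[-\log(1-\beta(F,C))\ge\beta(F,C)\ge\frac{\tau}{2^{16}\,2^{i+1}(i+2)}.\]
So phase $i$ has at most $1+2^{16}(i+2)\tau^{-1}\log n$ queries. Summing over $i$ gives the first bound.

For the second bound, we draw a uniform $r\in G$ and add it to every query. We run the greedy algorithm to find $s+r$, and then subtract $r$. Given the answers so far, $s+r$ is uniform on the current set $C$. The next query therefore lowers $\log|C|$ by exactly $h(\beta(F,C))$ in expectation. Let $\beta_0$ be the lower bound of Lemma~\ref{lem:balance}, and let $T=2^{16}\tau^{-1}\log n$. Since $\beta_0\le\beta(F,C)\le1/2$ and $1/\beta_0\ge2\rho(C)$,
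\[h(\beta(F,C))\ge\beta_0\log(1/\beta_0)\ge\frac{\tau}{2^{16}\rho(C)}=\frac{\log|C|}{T}.\]
Thus the expected value of $\log|C|$ after $t$ queries is at most $e^{-t/T}\log n$. We have $\log|C|\ge1$ until the algorithm stops. By Markov's inequality, the expected number of queries is at most
\[\sum_{t\ge0}\min\{1,\,e^{-t/T}\log n\}=\cO(T\log\log n).\qedhere\]
\end{proof}

If $n$ is prime, then $\Z_n$ is its own only nontrivial subgroup, and only constant strings fail to be primitive. Hence $\sigma(F)$ and $\tau(F)$ both equal the frequency of the rarer letter. Also, $\log n$ binary answers are needed to tell $n$ shifts apart. Theorems~\ref{thm:general} and~\ref{thm:far} thus take the following form.

\begin{corollary}\label{cor:prime}
Let $F$ be any cyclic binary string of prime length $n$ whose rarer letter has frequency $\alpha>0$. The deterministic query complexity of \HS{} is $\Omega(\alpha^{-1}+\log n)$ and $\cO(\alpha^{-1}\log n\,(\log\log n)^2)$.
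\end{corollary}

\section{Shift Finding}\label{sec:sf}
We now consider the problem of Braverman et al.~\cite{BKKS}. Recall that $N=m+|P|$.

\defproblem{\SF}{An integer $m\ge1$ and a binary string $P$}{For a chosen $i\in\{1,\ldots,N\}$, the $i$th letter of $W_s=0^{m-s}P1^s$, where $s\in\{0,\ldots,m\}$ is unknown}{The shift $s$}

\subsection{Reduction to a Cyclic String}
We cannot simply join the two ends of $0^mP1^m$. This would create a new boundary between ones and zeros, which the oracle does not let us inspect. Instead, we pass from the ones back to the zeros through the complement of $P$.

\begin{lemma}\label{lem:cyclic}
There are a prime $p$ with $4N\le p\le8N$ and a string $F\colon\Z_p\to\{0,1\}$ with $\tau(F)\ge1/8$ that have the following property. For each $x\in\Z_p$, the map $s\mapsto F(x+s)$ on $\{0,\ldots,m\}$ is constant, or equals $s\mapsto W_s[i]$ or $s\mapsto1-W_s[i]$ for some $i$.
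\end{lemma}
\begin{proof}
Let $S\colon\Z\to\{0,1\}$ be $0$ on the negative integers, spell $P$ on $0,\ldots,|P|-1$, and be $1$ from $|P|$ on. Let $0\le s\le m$. Then $S(y+s)$ equals $0$ if $y<-m$, equals $1$ if $y\ge|P|$, and equals $W_s[y+m+1]$ otherwise.

A suitable prime $p$ exists by Bertrand's postulate. We represent $\Z_p$ by the integers in $[-N,p-N)$ and set
\[F(x)=\begin{cases}S(x)&\text{if }-N\le x<N,\\ 1-S(x-2N)&\text{if }N\le x<p-N.\end{cases}\]
This string is $0$ on $[-N,0)$ and $1$ on $[N,2N)$. Since $p$ is prime, $\tau(F)\ge N/p\ge1/8$.

If $-N\le x<N$, then $F(x+s)=S(x+s)$. Indeed, when $x+s\ge N$ we have $x+s<2N$, and both sides are $1$. If $N\le x<p-N$, then $F(x+s)=1-S(x-2N+s)$. Indeed, when $x+s\ge p-N$, its representative lies in $[-N,0)$ and $x-2N+s\ge N$, so both sides are $0$.
\end{proof}

\subsection{Main Result}
By Lemma~\ref{lem:cyclic}, any letter $F(x+s)$ can be obtained with at most one query to $W_s$. We apply Theorem~\ref{thm:far} to $F$ and arrive at the answer to the question of~\cite{BKKS}.

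\begin{theorem}\label{thm:sf}
\SF{} can be solved with $\cO(\log N\,(\log\log N)^2)$ queries by a deterministic algorithm, and with $\cO(\log N\log\log N)$ expected queries by a Las Vegas algorithm.
\end{theorem}

Both algorithms are efficient, as they compute one convolution of length $\cO(N)$ per query. Any algorithm needs $\Omega(\log m)$ queries, which is $\Omega(\log N)$ in the basic setting $|P|=\cO(m)$.

\section{Pseudo-Deterministic Counting}\label{sec:count}
Fix an integer $c\ge2$. An approximate counter reads at most $(c+1)m$ identical items. It must output $0$ if there were at most $m$ items and $1$ if there were more than $cm$. It is pseudo-deterministic if, for every number $\ell$ of items, it outputs a fixed valid answer $\Phi(\ell)$ with probability at least $2/3$.

As observed in~\cite{BKKS}, such a counter yields a one-way protocol for $\Phi(s+i)$. Alice inserts $s$ items and sends the memory to Bob, who inserts $i$ more. We show that every such protocol needs a long message, whether or not it comes from a counter.

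\begin{theorem}\label{thm:count}
Let $\Phi\colon\{1,\ldots,(c+1)m\}\to\{0,1\}$ satisfy $\Phi(\ell)=0$ for $\ell\le m$ and $\Phi(\ell)=1$ for $\ell>cm$. Alice holds $s\in\{0,\ldots,m\}$ and Bob holds $i\in\{1,\ldots,cm\}$, and they share no entanglement. If one message of $t$ qubits lets Bob output $\Phi(s+i)$ with probability at least $2/3$ on all inputs, then $t=\Omega(\log m)$.
\end{theorem}
\begin{proof}
Let $P=\Phi(m+1)\cdots\Phi(cm)$, so that $W_s[i]=\Phi(s+i)$. Take $p$ and $F$ from Lemma~\ref{lem:cyclic}. We may assume that $m\ge8c$, and so $p\le m^2$. Every set $C$ with $|C|\ge\sqrt m$ then has $\rho(C)\le4$. By Lemma~\ref{lem:balance}, it satisfies $\beta(F,C)\ge b$ for an absolute constant $b\in(0,1/2)$.

Start the greedy algorithm from $\{0,\ldots,m\}$ and let $d=\lfloor\log m/(2\log(1/b))\rfloor$. By Observation~\ref{obs:greedy}, at least $\sqrt m$ candidates remain after any sequence of at most $d$ answers. For each $a\in\{0,1\}^d$ we can thus pick a shift $s_a$ that produces the answers $a$.

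The rest is Nayak's argument~\cite{Nayak}, in the form for decision trees used by Zhang~\cite{Zhang}. Let $a$ be uniform and let $Q$ be Alice's message on input $s_a$. The bits $a_1,\ldots,a_{j-1}$ determine the $j$th query, whose answer is not constant in $s$. By Lemma~\ref{lem:cyclic}, they therefore determine an input $i$ for Bob and a bit $e$ such that $a_j=\Phi(s_a+i)\oplus e$. So, given these bits, a measurement of $Q$ returns $a_j$ with probability at least $2/3$. Holevo's bound and Fano's inequality give $I(a_j;Q\mid a_1,\ldots,a_{j-1})\ge1-h(1/3)$. By the chain rule, $t\ge I(a;Q)\ge d\,(1-h(1/3))$.
\end{proof}

In particular, a pseudo-deterministic approximate counter needs $\Omega(\log m)$ qubits of memory. For classical counters, this gives another proof of the logarithmic bound of Grossman et al.~\cite{GGS}.

\section{Final Remarks}
We have shown that the shift of a known string is hard to find only when the string is almost constant on the cosets of a subgroup, and that \SF{} needs only slightly more than logarithmically many queries.

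Two gaps remain. We do not know whether $\cO(\log N)$ queries suffice for \SF{}. We also do not know whether the factor $\log^2n$ in Theorem~\ref{thm:general} can be lowered; by Example~\ref{ex:address}, this cannot be done by improving~\eqref{eq:gs}. Finally, Lemma~\ref{lem:sums} relies on commutativity, and it is natural to ask what replaces $\sigma$ for non-abelian groups.

\begin{thebibliography}{99}
\small
\bibitem{AHIK} A.~Andoni, H.~Hassanieh, P.~Indyk, and D.~Katabi. Shift finding in sub-linear time. In \emph{SODA}, 2013.

\bibitem{BKKS} V.~Braverman, R.~Krauthgamer, A.~Krishnan, and S.~Sapir. Lower bounds for pseudo-deterministic counting in a stream. In \emph{ICALP}, 2023. arXiv:2303.16287.

\bibitem{BCGKT} N.~H. Bshouty, R.~Cleve, R.~Gavald\`a, S.~Kannan, and C.~Tamon. Oracles and queries that are sufficient for exact learning. \emph{J. Comput. Syst. Sci.}, 52(3), 1996.

\bibitem{CKOR} A.~M. Childs, R.~Kothari, M.~Ozols, and M.~Roetteler. Easy and hard functions for the Boolean hidden shift problem. In \emph{TQC}, 2013. arXiv:1304.4642.

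\bibitem{Conant} G.~Conant. Quantitative structure of stable sets in arbitrary finite groups. arXiv:2004.02819, 2020.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{CS} E.~Croot and O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.}, 20(6), 2010.

\bibitem{DHI} W.~van Dam, S.~Hallgren, and L.~Ip. Quantum algorithms for some hidden shift problems. \emph{SIAM J. Comput.}, 36(3), 2006.

\bibitem{GRR} D.~Gavinsky, M.~Roetteler, and J.~Roland. Quantum algorithm for the Boolean hidden shift problem. In \emph{COCOON}, 2011. arXiv:1103.3017.

\bibitem{GGMW} S.~Goldwasser, O.~Grossman, S.~Mohanty, and D.~P. Woodruff. Pseudo-deterministic streaming. In \emph{ITCS}, 2020.

\bibitem{GGS} O.~Grossman, M.~Gupta, and M.~Sellke. Tight space lower bound for pseudo-deterministic approximate counting. In \emph{FOCS}, 2023. arXiv:2304.01438.

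\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11(3), 1983.

\bibitem{Kothari} R.~Kothari. An optimal quantum algorithm for the oracle identification problem. In \emph{STACS}, 2014. arXiv:1311.7685.

\bibitem{MS} M.~Malliaris and S.~Shelah. Regularity lemmas for stable graphs. \emph{Trans. Amer. Math. Soc.}, 366(3), 2014.

\bibitem{Nayak} A.~Nayak. Optimal lower bounds for quantum automata and random access codes. In \emph{FOCS}, 1999.

\bibitem{SG} R.~A. Servedio and S.~J. Gortler. Equivalences and separations between quantum and classical learnability. \emph{SIAM J. Comput.}, 33(5), 2004.

\bibitem{TW} C.~Terry and J.~Wolf. Quantitative structure of stable sets in finite abelian groups. arXiv:1805.06847, 2018.

\bibitem{Zhang} S.~Zhang. On the power of lower bound methods for one-way quantum communication complexity. In \emph{ICALP}, 2011.
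\end{thebibliography}

\end{document}
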